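\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{A Torelli theorem for algebraic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\begin{document}
\maketitle

\begin{abstract}
By \cite{CP} and \cite{MO}, what separates differential Galois cohomology in several derivations from the Picard-Vessiot theory is the presence of subgroups of the additive group orthogonal to all definable fields. We prove that a nonlinear equation whose linearization is an almost simple group of this kind is determined, up to nonorthogonality, by the isogeny class of its linearization at one generic solution. Such an equation can be solved by linear equations if and only if this isogeny class does not vary with the solution, and otherwise its generic type is trivial. We also show that an analytic differential substitution between two such equations forces a differential algebraic correspondence between them. The results cover all scalar evolution equations, and all scalar equations with absolutely irreducible symbol, of order at least two.
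\end{abstract}

\section{Introduction}
We work with fields of characteristic $0$ carrying commuting derivations $\Delta=\{\delta_1,\ldots,\delta_m\}$, and ask which nonlinear equations can be solved by means of linear ones. For $m=1$, solving by linear equations is the subject of the Picard-Vessiot theory. By \cite{Pi2}, an algebraically closed differential field with no proper Picard-Vessiot extension has a point on every principal homogeneous space ($PHS$) for a linear differential algebraic group. Chatzidakis and Pillay \cite{CP} found that this breaks down for $m>1$, even with a generous notion of Picard-Vessiot extension. The reason is that groups such as the solution set of the heat equation are orthogonal to every definable field. Minchenko and Ovchinnikov \cite{MO} proved that subgroups of the additive group are the only new obstruction. (For one automorphism see \cite{BW}.)

This leaves open which equations the new groups solve. More generally, one would like to recognize when the generic types of two equations are nonorthogonal, that is, when the equations are related by a differential algebraic correspondence, or B\"acklund transformation. We show that the absence of definable fields makes this a problem about linear equations.

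Let $K$ be an algebraically closed differential field. The {\em tangent group} $T_a$ of a tuple $a$ is the solution set of the linearizations at $a$ of all differential equations over $K$ satisfied by $a$. Let $p,q$ be types over $K$. Assume that the tangent group of $q$ is almost simple in the sense of \cite{CS}, has $\Delta$-type $\tau$, and is not isogenous to a definable field. Assume that the tangent group of $p$ has no nontrivial quotient of $\Delta$-type $<\tau$. Our main result, Theorem \ref{torelli}, is the equivalence of:\\[0.05in]
(i) $p$ and $q$ are nonorthogonal.\\
(ii) For some realizations $a$ of $p$ and $b$ of $q$, the groups $T_a$ and $T_b$ have a common nontrivial definable quotient.\\[0.05in]
The assumption on $p$ holds for the general solution of any single equation in one unknown. For $m>1$, the assumption on $q$ holds for any scalar equation of order $\geq 2$ which is an evolution equation or has absolutely irreducible symbol. Definable fields have to be excluded. For $m=1$ all equations of order one have isomorphic tangent groups, while $y'=0$ and $y'=y^3-y^2$ are well known to be orthogonal.

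Two consequences are drawn for a type $q$ as above. Theorem \ref{solvable} says that $q$ can be solved by successive linear equations and equations of lower $\Delta$-type exactly when its tangent groups at independent solutions are isogenous, and that otherwise $q$ is trivial in the sense of stability theory. Theorem \ref{chow} says that if a local analytic substitution maps a single equation to $q$, then the two are already related algebraically. This too fails for ordinary equations, where any two vector fields of the same dimension are locally analytically equivalent away from their zeros.

The implication from (i) to (ii) is an easy use of K\"ahler differentials \cite{Jo}, and the work is in the converse. The closest model-theoretic precedents are \cite{PZ} and \cite{MPS}. In the latter, tangent spaces are used to show that a regular type which is not locally modular is nonorthogonal to a subgroup of the additive group. There one starts from a rich family of algebraic relations among solutions, whereas here no such relation is given. The heat equation was studied in detail by S\"uer \cite{Su}. On the analytic side, Kumei and Bluman \cite{KB} characterize invertible linearizability by the existence of a suitable infinite family of local symmetries. Their criterion does not cover noninvertible transformations such as that of Cole and Hopf.

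In Section 3 we show that a nonzero bilinear map between the groups under consideration forces a definable field to appear. In Section 4 this is used to construct a flat connection and closed forms on the space of solutions, in the spirit of Cartan's equivalence method, and a dimension count shows that most of these forms are exact. Their primitives give a point of a $PHS$ for a vector group. The main results are proved in Section 5, and the analytic statement in Section 6. The derivations are fixed throughout, so changes of independent variables which involve the unknown function are not considered.

\section{Preliminaries}
We use \cite{Pi} for stability theory, \cite{DAG} for differential algebraic groups, and \cite{McG} for the $\omega$-stable theory $DCF_{0,m}$. Let $\U$ be a sufficiently saturated model. Differential fields are subfields of $\U$ of smaller cardinality, tuples are finite, and $K\langle a\rangle$ is the differential field generated by $a$ over $K$. The $\U$-span of $\Delta$ is written $\U\Delta$.

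For a differential field $F$, let $F[\Delta]$ be the ring of linear differential operators over $F$. Its graded ring for the order filtration is $F[\xi_1,\ldots,\xi_m]$. A finitely generated left module $M$ with a good filtration has a Hilbert polynomial, whose degree and normalized leading coefficient are the {\em dimension} and {\em multiplicity} of $M$. The dimension is also that of the {\em characteristic variety}, the support of $\gr M$ in affine $m$-space. For an arbitrary module we take the supremum of the dimensions of the finitely generated submodules. We put $D=\U[\Delta]$, and ``module'' means $D$-module unless another ring is named. An $F[\Delta]$-module $M$ gives a module $M_\U=\U\otimes_FM$, said to be {\em defined over} $F$. On tensor products over a field, $\Delta$ acts by the Leibniz rule.

\begin{Fact}\label{duality} (\cite{Ca}, \cite{DAG}) The functor $\Sol(M)=\Hom_D(M,\U)$ is an exact anti-equivalence between finitely generated modules and definable subgroups of the groups $(\U^n,+)$. The $\Delta$-type of $\Sol(M)$ is $\dim M$, and the elements of $\Sol(M)$ separate the points of $M$.
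\end{Fact}

For $L=K\langle a\rangle$, the rule $\delta(df)=d(\delta f)$ makes $\Omega_{L/K}$ a finitely generated $L[\Delta]$-module. We write $\Omega(a/K)=\U\otimes_L\Omega_{L/K}$, so that $T_a=\Sol(\Omega(a/K))$. Part (i) of the next fact is from \cite{Jo}. The other parts express that algebraic independence is linear independence of differentials.

\begin{Fact}\label{kahler}
(i) $\dim\Omega(a/K)$ is the $\Delta$-type of $a$ over $K$.\\
(ii) For $K\subseteq K'$, the surjection $\Omega(a/K)\to\Omega(a/K')$ is injective if and only if $a$ is independent from $K'$ over $K$.\\
(iii) $\Omega(a/K)$ and $\Omega(b/K)$ are submodules of $\Omega(ab/K)$, and their intersection is the kernel of $\Omega(a/K)\to\Omega(a/K\langle b\rangle)$.\\
(iv) If $M$ is defined over $K$ and $g$ lies in a $K$-definable coset of $\Sol(M)$, then $\Omega(g/K)$ is naturally a quotient of $M$. It equals $M$ if and only if $g$ is generic in the coset over $K$.
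\end{Fact}

We fix an integer $\tau\geq1$, on which the following notions depend.

\begin{Definition}\label{notions}
\begin{enumerate}
\item A module is {\em negligible} if its dimension is $<\tau$, and {\em pure} if it has no nonzero negligible submodule. A tuple $a$ is {\em negligible over} $K$ if $\Omega(a/K)$ is negligible.
\item A finitely generated module is {\em critical} if it has dimension $\tau$ and all its proper quotients are negligible. Two critical modules are {\em isogenous} if they have isomorphic nonzero submodules.
\item A critical module is {\em ordinary} if it is isogenous to $D/\sum_j DE_j$ for some commuting, linearly independent $E_{\tau+1},\ldots,E_m\in\U\Delta$.
\end{enumerate}
\end{Definition}

A pure module may have dimension greater than $\tau$. Under Fact \ref{duality}, critical modules correspond to almost simple groups of $\Delta$-type $\tau$, and isogeny to having a common nontrivial quotient. Ordinary modules correspond to groups isogenous to the additive group of a definable subfield of $\U$; see Section 2 of \cite{CP} for these fields. An ordinary module has multiplicity $1$.

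\begin{Remark}\label{basic}
(i) A finitely generated $F[\Delta]$-module has a largest negligible submodule, with pure quotient. Its formation commutes with extension of scalars. In particular purity is preserved by extension of scalars.\\
(ii) A critical module is pure, any two of its nonzero submodules meet, and a nonzero homomorphism from it to a pure module is injective. A pure module of dimension $\tau$ has a critical submodule.\\
(iii) The critical submodules of a finitely generated module fall into finitely many isogeny classes.\\
(iv) Let $N_1,N_2$ be modules over $F[\Delta]$ or $D$, and $X\subseteq N_1\otimes N_2$ a $\Delta$-stable subset. The least subspace $N$ of $N_1$ with $X\subseteq N\otimes N_2$ is a submodule.
\end{Remark}
\begin{proof}
(i) Existence follows from Noetherianity. The largest negligible submodule of $M_\U$ is $Aut(\U/F)$-invariant, so it is defined over $F$.

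(ii) The first sentence is immediate. For the second, take a nonzero finitely generated submodule of least multiplicity.

(iii) By (ii), a sum of pairwise nonisogenous critical submodules is direct.

(iv) $N$ is spanned by the elements $(1\otimes\lambda)x$, for $x\in X$ and $\lambda$ a linear form on $N_2$. Apply the Leibniz rule to these.
\end{proof}

\begin{Lemma}\label{easy} Let $K$ be algebraically closed and $p,q\in S(K)$.\\
(i) If $p$ and $q$ are nonorthogonal, then $\Omega(a/K)$ and $\Omega(b/K)$ have isomorphic nonzero submodules for some realizations $a,b$.\\
(ii) If $\Omega(a/K)$ is pure, then $tp(a/K)$ is orthogonal to all types of $\Delta$-type $<\tau$.\\
(iii) If $\Omega(a/K)$ is critical, then $a$ forks with $K'\supseteq K$ exactly when it is negligible over $K'$, and $tp(a/K)$ is regular.
\end{Lemma}
\begin{proof}
Choose $K'\supseteq K$ and realizations $a,b$ of the nonforking extensions which are dependent over $K'$. By Fact \ref{kahler}, $\Omega(a/K')=\Omega(a/K)$ and $\Omega(b/K')=\Omega(b/K)$ meet inside $\Omega(ab/K')$. This gives (i) and (ii), and (iii) follows using Fact \ref{kahler}(ii).
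\end{proof}

\begin{Definition} Let $K$ be algebraically closed and $\Omega(a/K)$ critical. We call $tp(a/K)$ {\em isotrivial} if $\Omega(a/K)$ and $\Omega(a'/K)$ are isogenous for some (equivalently any) independent realizations $a,a'$.
\end{Definition}

\begin{Lemma}\label{isotrivial} In this situation, let $K'\supseteq K$ be independent from $a$ over $K$. If a nonzero submodule of $\Omega(a/K)$ embeds in a finitely generated module $N$ defined over $K'$, then $tp(a/K)$ is isotrivial.
\end{Lemma}
\begin{proof}
Let $(a_i)_{i<\omega}$ be a Morley sequence in $tp(a/K')$. Each $\Omega(a_i/K)$ is isogenous to a critical submodule of $N$. By Remark \ref{basic}(iii), two of them are isogenous.
\end{proof}

We finish by checking our hypotheses for the equations named in the introduction.

\begin{Remark}\label{examples} Let $m>1$ and $\tau=m-1$. Let $a$ be a generic point over $K$ of the general solution of an irreducible differential polynomial of order $n\geq1$ in one unknown, and let $\ell\in D$ be its linearization at $a$. Then $\Omega(a/K)$ is pure. It is critical and not ordinary if $n\geq2$ and either\\
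(a) the symbol $\sigma(\ell)$ is irreducible over $\U$, or\\
(b) the equation is an evolution equation $\delta_1y=f$, with $f$ rational in $y$ and its derivatives with respect to $\delta_2,\ldots,\delta_m$.
\end{Remark}
\begin{proof}
We have $\Omega(a/K)=D/D\ell$, since both sides have a basis indexed by the derivatives of $y$ which are not derivatives of the leader. The graded module $\U[\xi]/(\sigma(\ell))$ has multiplicity $n$ and no nonzero submodule of dimension $<m-1$. This gives purity, and excludes the ordinary case when $n\geq 2$. In case (a) the graded module is a domain, so proper quotients have smaller dimension. In case (b), $D/D\ell$ is free of rank one over $\U[\delta_2,\ldots,\delta_m]$. A proper quotient is torsion over this ring, and $\delta_1$ raises order in $\delta_2,\ldots,\delta_m$ by at most $n$. So the quotient has dimension $<m-1$.
\end{proof}

\section{Bilinear maps and definable fields}
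A homomorphism $M\to N_1\otimes N_2$ gives a definable bilinear map $\Sol(N_1)\times\Sol(N_2)\to\Sol(M)$. The basic example is multiplication in a definable field. The aim of this section is Proposition \ref{tensor}, for which we quote two results on filtered rings.

\begin{Fact}\label{filtered} Let $A$ be a positively filtered $\mathbb Q$-algebra with $\gr A$ a commutative Noetherian domain, and $N$ an $A$-module with a good filtration.\\
(i) (Microlocalization, \cite{vdE}, \cite{AVV}.) Let $S$ be a multiplicative set of nonzero homogeneous elements of $\gr A$. There are an $A$-module $Q$ with a separated exhaustive $\mathbb Z$-filtration and a filtered homomorphism $N\to Q$ which induces the localization map $\gr N\to\gr Q=S^{-1}\gr N$.\\
(ii) (\cite{Ga}.) The radical of the annihilator of $\gr N$ is closed under the Poisson bracket.
\end{Fact}

We will also use subrings $D'=\U[\Delta']$ of $D$, where $\Delta'\subset\U\Delta$ is commuting and linearly independent. Parts 1 and 2 of Definition \ref{notions} make sense over $D'$. Homomorphisms to $\U$ still separate the points of a finitely generated $D'$-module $N$, because $N$ embeds in $D\otimes_{D'}N$. So the next lemma is valid over $D'$ as well.

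\begin{Lemma}\label{reduction} Let $N_1,N_2$ be finitely generated pure modules.\\
(i) $N_1\otimes N_2$ is pure.\\
(ii) If a critical module $M$ embeds in $N_1\otimes N_2$, then the $N_i$ have critical subquotients $N_i'$ such that $M$ embeds in each of $N_1'$, $N_2'$ and $N_1'\otimes N_2'$.
\end{Lemma}
\begin{proof}
(i) The homomorphisms $x\otimes1:N_1\otimes N_2\to N_2$, for $x\in\Sol(N_1)$, are jointly injective.

(ii) Replace $N_1$ by the least submodule with $M\subseteq N_1\otimes N_2$. By Noetherianity it has a quotient $N_1'$ which is not negligible, but all of whose proper quotients are. Then $N_1'$ is pure. The map $M\to N_1'\otimes N_2$ is nonzero by minimality, so it is injective. Obtain $N_2'$ in the same way. Contracting as in (i) gives nonzero, hence injective, maps $M\to N_i'$. Their cokernels are negligible, so $\dim N_i'=\tau$.
\end{proof}

Put $R=\U[\delta_1,\ldots,\delta_\tau]$. Suppose that $\gr M$ is finite over $\U[\xi_1,\ldots,\xi_\tau]$. Then $M$ is finitely generated over $R$, and a subquotient of $M$ is negligible exactly when it is $R$-torsion. The $R$-torsion elements of $M$ form a submodule, because $[\delta,R]\subseteq R$ for $\delta\in\Delta$. Hence\\[0.05in]
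$(*)$ such an $M$ is pure if and only if it is torsion-free over $R$.\\[0.05in]
For a derivation $\delta\in\U\Delta$, we call $\mu\in M$ {\em $\delta$-finite} if $\U[\delta]\mu$ is finite-dimensional over $\U$.

\begin{Lemma}\label{hypersurface} Let $\delta_0$ be one of $\delta_{\tau+1},\ldots,\delta_m$, and $D'=\U[\delta_0,\ldots,\delta_\tau]$. Let $M,N_1,N_2$ be critical $D'$-modules such that $M$ embeds in $N_1$, $N_2$ and $N_1\otimes N_2$, and $\gr M$ is finite over $\U[\xi_1,\ldots,\xi_\tau]$. Then for some $c_1,\ldots,c_\tau\in\U$, and $\delta=\delta_0-\sum c_i\delta_i$, the module $M$ has a nonzero $\delta$-finite element.
\end{Lemma}
\begin{proof}
We may assume $M=D'\mu=D'/I$. For the moment let $\delta$ be any derivation of the stated form, and $s$ a positive rational. Give $\delta$ weight $s$ and $\delta_1,\ldots,\delta_\tau$ weight $1$, rescaling to integers when Fact \ref{filtered} is used. As $[\delta,\delta_i]$ is a linear combination of $\delta_1,\ldots,\delta_\tau$, the graded ring of $D'$ is the weighted polynomial ring $\U[\xi_0,\ldots,\xi_\tau]$, with $\xi_0$ the symbol of $\delta$. Write $\sigma_s$ for the symbol. Dimensions of modules do not depend on the weights.

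\vspace{2mm}\noindent
{\em Claim.} Up to a scalar, the polynomials $\sigma_s(P)$, $P\in I$, have exactly one irreducible common divisor, and it is a linear form.

\noindent{\em Proof.} There is such a divisor because $\dim M=\tau$, and each one is homogeneous. Let $f_1,f_2$ be two of them, possibly equal, with zero sets $Z_1,Z_2$. Let $S_i$ consist of the homogeneous polynomials not divisible by $f_i$, and let $N_i\to Q_i$ be given by Fact \ref{filtered}(i). As $M$ embeds in $N_i$, the characteristic variety of $N_i$ contains $Z_i$, so this map is nonzero. An operator with symbol in $S_i$ is injective on $Q_i$, whereas each element of a negligible module is killed by such an operator. So $Q_i$ is pure, and $N_i$ embeds in $Q_i$.

Thus $\mu$ is a nonzero element of $Q_1\otimes Q_2$. The filtrations being separated, it has a nonzero symbol in $\gr Q_1\otimes\gr Q_2$. Write $\xi$ and $\eta$ for the variables acting on the two factors. By the Leibniz rule, this symbol is killed by $\sigma_s(P)(\xi+\eta)$ for all $P\in I$.

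Now $\gr Q_i$ is killed by a power of $f_i$. So it has a finite filtration whose factors are graded modules over $A_i=S_i^{-1}\U[\xi]/(f_i)$. These are free, since the nonzero homogeneous elements of $A_i$ are units. Hence $\gr Q_1\otimes\gr Q_2$ has a finite filtration with factors free over $A_1\otimes A_2$, a localization of the domain $\U[Z_1\times Z_2]$. It follows that $\sigma_s(P)(\xi+\eta)$ vanishes on $Z_1\times Z_2$ for all $P\in I$. So the Zariski closure of $Z_1+Z_2$ has dimension at most $\tau$. It is irreducible and contains $Z_1$ and $Z_2$, as both contain $0$. Therefore $Z_1=Z_2$, and this variety is closed under addition, so is a linear subspace. The claim is proved.

\vspace{2mm}
Take first $s=1$, which gives the order filtration whatever $\delta$ is. By the finiteness assumption, the linear form of the claim is, up to a scalar, the symbol of some $\delta=\delta_0-\sum c_i\delta_i$. We fix this $\delta$.

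Let $\mathbb K$ be the skew field of fractions of $R$, with its order function $\ord$. Commutation with $\delta$ extends to $\mathbb K$ and does not increase order. So for each $s>0$ the symbol $\sigma_s$ extends to a multiplicative map from $\mathbb K[\delta]$ to $\U(\xi_1,\ldots,\xi_\tau)[\xi_0]$. By $(*)$, $M$ embeds in $\mathbb K\otimes_RM$. This space has a basis $\mu,\delta\mu,\ldots,\delta^{n-1}\mu$, and the annihilator of $\mu$ in $\mathbb K[\delta]$ is generated by an operator
$$P_0=\delta^n+\sum_{j<n}r_j\delta^j,\qquad r_j\in\mathbb K.$$

Suppose some $r_j$ has positive order, and put $s=\max_j\ord(r_j)/(n-j)$. Then $\sigma_s(P_0)$ is monic in $\xi_0$, is not a power of $\xi_0$, and divides $\sigma_s(P)$ for all $P\in I$. By Gauss's lemma these symbols have an irreducible common divisor in $\U[\xi]$ which involves both $\xi_0$ and another variable. It is linear by the claim, and homogeneous, so $s=1$. This contradicts the choice of $\delta$.

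So $\ord(r_j)\leq0$ for all $j$. By induction, all coordinates of all the $\delta^k\mu$ have order $\leq0$. Since $M$ is finitely generated over $R$, there is a nonzero $t\in R$ such that $rt\in R$ for every coordinate $r$ of every element of $M$. Multiplying coordinates on the right by $t$ embeds $\U[\delta]\mu$ in the space of $n$-tuples of elements of $R$ of order $\leq\ord(t)$. This space is finite-dimensional.
\end{proof}

\begin{Proposition}\label{tensor} Let $M$ be a finitely generated module of dimension $\tau$ with no ordinary subquotient, for example a critical module which is not ordinary. Then $\Hom_D(M,N_1\otimes N_2)=0$ for all finitely generated pure modules $N_1,N_2$.
\end{Proposition}
\begin{proof}
A nonzero image of $M$ in $N_1\otimes N_2$ is pure, and so has a critical submodule. It therefore suffices to show that a critical $M\subseteq N_1\otimes N_2$ is ordinary. By Lemma \ref{reduction} we may assume that the $N_i$ are critical. After a $\mathbb Q$-linear change of $\Delta$, the graded modules of $M,N_1,N_2$ are finite over $\U[\xi_1,\ldots,\xi_\tau]$.

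Fix $j>\tau$. The three modules are finitely generated over $D'=R[\delta_j]$, and pure over $D'$ by $(*)$. Apply Lemmas \ref{reduction}(ii) and \ref{hypersurface} to a critical $D'$-submodule of $M$. We get a derivation $E_j=\delta_j-\sum_{i\leq\tau}c_{ji}\delta_i$ for which $M$ has a nonzero $E_j$-finite element. The $E_j$-finite elements form a $D$-submodule, since commutation with $E_j$ does not increase the order of an operator. The intersection $M'$ of these submodules, over $j>\tau$, is nonzero.

The characteristic variety of $M'$ has dimension $\tau$ and lies in the linear space defined by the symbols of the $E_j$. So it is equal to this space. By Fact \ref{filtered}(ii), $[E_j,E_k]$ is a linear combination of $E_{\tau+1},\ldots,E_m$. It is also a linear combination of $\delta_1,\ldots,\delta_\tau$, so it is $0$. Hence a nonzero element of $M'$ generates a finite-dimensional $\U[E_{\tau+1},\ldots,E_m]$-module $V$. A nonzero homomorphism from the dual of $V$ to $\U$ is a nonzero element of $V$ killed by all the $E_j$. It defines an embedding of the critical module $D/\sum DE_j$ in $M$.
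\end{proof}

\section{Connections on the space of solutions}
In this section $L=K\langle a\rangle$ and $\Omega=\Omega_{L/K}$. We fix a transcendence basis $(z_i)$ of $L$ over $K$, with dual derivations $\partial_i$. An {\em invariant connection} on an $L[\Delta]$-module $W$ is an additive map $\nabla:W\to W\otimes_L\Omega$ which commutes with $\Delta$ and satisfies $\nabla(fw)=f\nabla w+w\,df$. If it is flat, the de Rham complex $W\otimes\bigwedge^\bullet\Omega$ is a complex of $K[\Delta]$-modules. We write $H^1(W)$ for its first cohomology.

The following estimate adapts Bernstein's argument for integrating modules over the Weyl algebra \cite{Be}. A bound of the same kind, for creative telescoping of non-holonomic functions, is in \cite{CKS}.

\begin{Proposition}\label{bound} Let $W$ be a finitely generated $L[\Delta]$-module of dimension $e$ with a flat invariant connection. Then the $K[\Delta]$-module $H^1(W)$ has dimension at most $e$.
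\end{Proposition}
\begin{proof}
For a $K$-derivation $X$ of $L$, let $\nabla_X$ be the contraction of $\nabla$ with $X$, and write $\nabla_i=\nabla_{\partial_i}$. Flatness and invariance give
$$[\nabla_X,\nabla_Y]=\nabla_{[X,Y]},\qquad[\delta,\nabla_X]=\nabla_{[\delta,X]}\quad(\delta\in\Delta).$$
Put $X_\delta=\sum_i\delta(z_i)\partial_i$. Let $\tilde\delta$ be $\delta-X_\delta$ on $L$, and $\delta-\nabla_{X_\delta}$ on $W$. On $L$, the derivation $\tilde\delta$ extends $\delta|_K$ and kills the $z_i$, so the $\tilde\delta$ and the $\partial_i$ all commute. By the displayed identities, the $\tilde\delta$ and the $\nabla_i$ commute on $W$. If $\omega=\sum w_i\,dz_i$ is closed, then $\nabla_lw_i=\nabla_iw_l$, and therefore
\begin{equation}\label{cartan}
\delta\omega=\sum_i\tilde\delta(w_i)\,dz_i+\nabla\Big(\sum_i\delta(z_i)w_i\Big).
\end{equation}

Fix a closed form $\omega=\sum_{i=1}^nw_i\,dz_i$. The $w_i$ are killed by $\nabla_l$ for $l>n$. Let $z=(z_1,\ldots,z_n)$, let $\theta$ be the list $\partial_1,\ldots,\partial_n,\tilde\delta_1,\ldots,\tilde\delta_m$, and let $B=K[z][\theta]$. This is the tensor product over $\mathbb Q$ of the $n$-th Weyl algebra with $K[\Delta]$, and it acts on $W$. Dimensions of $B$-modules will refer to growth over $K$, for the filtration by total degree in $z$ and $\theta$. Put $V=\sum Bw_i$. It is killed by the $\nabla_l$ with $l>n$. So the Koszul complex of $\partial_1,\ldots,\partial_n$ on $V$ is a subcomplex of the de Rham complex, and it contains $\omega$. By (\ref{cartan}), the induced map on $H^1$ is $K[\Delta]$-linear. The proposition now follows from two claims.

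\vspace{2mm}\noindent
{\em Claim 1.} The $B$-module $V$ has dimension at most $n+e$.

\noindent{\em Proof.} Let $w\in V$, and let $(W_k)$ be the filtration of $W$ by order in a finite set of generators. Since $\nabla$ commutes with $\Delta$, there is $c$ with $\nabla W_k\subseteq W_{k+c}\otimes\Omega$ for all $k$. So the elements $\theta^\gamma w$, $|\gamma|\leq k$, span an $L$-space of dimension $O(k^e)$.

Let $F=K(z)$, and let $F'$ be its relative algebraic closure in $L$. This is the common kernel of the $\partial_l$, $l>n$. Applying the $\nabla_l$ to a shortest linear relation shows that elements of $V$ which are independent over $F'$ are independent over $L$. The annihilator of $w$ in the Noetherian ring $F'[\theta]$ is defined over a finite extension of $F$. So the span of the $\theta^\gamma w$, $|\gamma|\leq k$, over $F$ also has dimension $O(k^e)$.

Take a Gr\"obner basis of the annihilator of $w$ in $F[\theta]$, for a monomial order $\prec$ refining degree. There are then $O(k^e)$ standard monomials of degree $\leq k$. The basis gives finitely many relations
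$$\theta^\alpha w=\sum_{\beta\prec\alpha}(c_{\alpha\beta}/h)\,\theta^\beta w,\qquad c_{\alpha\beta},h\in K[z].$$
Choose a linear function $\rho$ with positive integer coefficients such that $\rho(\beta)<\rho(\alpha)$ for the finitely many pairs which occur. Choose $C$ greater than the degrees of $h$ and the $c_{\alpha\beta}$, and put $J_k=\{g/h^k:g\in K[z],\ \deg g\leq Ck\}$. These spaces increase with $k$ and satisfy $J_kJ_l\subseteq J_{k+l}$. Each member of $\theta$ maps $J_k$ into $J_{k+1}$, and $z_i\in J_1$.

We show by induction on $\rho(\gamma)$ that $\theta^\gamma w$ is a combination of standard $\theta^\beta w$, $|\beta|\leq|\gamma|$, with coefficients in $J_{\rho(\gamma)}$. If $\gamma$ is not standard, write $\gamma=\alpha+\epsilon$ and apply $\theta^\epsilon$ to the relation for $\alpha$. A term in which the coefficient is differentiated $l$ times lies in $J_{l+1}\theta^{\gamma'}w$, where $\rho(\gamma')\leq\rho(\gamma)-l-1$ and $|\gamma'|\leq|\gamma|$. This completes the induction. As $\dim_KJ_k=O(k^n)$, the claim follows.

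\vspace{2mm}\noindent
{\em Claim 2.} If a $B$-module $Y$ has dimension $\leq r$, then its Koszul cohomology for $\partial_1,\ldots,\partial_n$ has dimension $\leq r-n$ over $K[\Delta]$.

\noindent{\em Proof.} Let $B'$ be the subring obtained by omitting $z_n$ and $\partial_n$. By induction and the long exact sequence, it suffices to show that the kernel and cokernel of $\partial_n$ have dimension $\leq r-1$ over $B'$. For the kernel this holds because the sum $\sum_jz_n^j\ker\partial_n$ is direct. For the cokernel we may assume $Y$ finitely generated. The elements killed by a power of $\partial_n$ form a submodule on which $\partial_n$ is surjective. Dividing by it, we may assume that $\partial_n$ is injective. Then, for a good filtration $(Y_k)$, the image of $Y_k$ in the cokernel has dimension at most $\dim_KY_k-\dim_KY_{k-1}=O(k^{r-1})$.
\end{proof}

We can now pass from a linear equation satisfied by variations of $a$ to a linear equation satisfied by functions of $a$.

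\begin{Proposition}\label{integration} Suppose $\Omega(a/K)$ is pure. Let $M$ be a finitely generated $K[\Delta]$-module of dimension $\tau$ such that $M_\U$ has no ordinary subquotient and embeds in $\Omega(a/K)$. Then there are $K'\supseteq K$, independent from $a$ over $K$, and a generic point $g$ of $\Sol(M_\U)$ over $K'$, such that $g$ is negligible over $K'\langle a\rangle$.
\end{Proposition}
\begin{proof}
The embedding restricts to a $K[\Delta]$-linear map $\phi:M\to\U\otimes_L\Omega$. Let $W$ be the least $L$-subspace of $\U$ with $\phi(M)\subseteq W\otimes\Omega$. By Remark \ref{basic}(iv) it is an $L[\Delta]$-module. It is generated by the coefficients of the images of finitely many generators of $M$. Let $W_0$ be its largest negligible submodule. By Proposition \ref{tensor}, applied after extension of scalars, the map $M\to(W/W_0)\otimes\Omega$ is zero. So $W=W_0$ is negligible.

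From now on we regard $W$ as an abstract module. Let $L'$ be the fraction field of $\Sym_LW$, and embed this differential field in $\U$ over $L$. As $\Omega_{L'/L}=L'\otimes W$, every tuple from $L'$ is negligible over $L$. We view $\phi$ as a map to $L'\otimes\Omega\subseteq\Omega_{L'/K}$. Its $L'$-linear extension to $L'\otimes_KM$ is injective. Indeed, its minors lie in $\Sym_LW$ and specialize to the minors of the original embedding.

Let $N$ be the largest negligible submodule of $\Omega_{L'/K}$, and put $\bar\Omega=\Omega_{L'/K}/N$. By purity $N\cap(L'\otimes\Omega)=0$. The module $\bigwedge^2\bar\Omega$ embeds in $\bar\Omega\otimes\bar\Omega$, and this has two consequences.\\[0.05in]
(a) For $\mu\in M$, the form $d\phi(\mu)$ has image $0$ in $\bigwedge^2\bar\Omega$. This is Proposition \ref{tensor}, as $\mu\mapsto d\phi(\mu)$ is $K[\Delta]$-linear.\\
(b) For $\nu\in N$, the form $d\nu$ has image $0$ in $\bigwedge^2\bar\Omega$. Indeed the induced map $N\to\bigwedge^2\bar\Omega$ is $L'[\Delta]$-linear, and its target is pure by Lemma \ref{reduction}(i).

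\vspace{2mm}\noindent
{\em Claim 1.} $\Omega_{L'/K}=(L'\otimes\Omega)\oplus N$.

\noindent{\em Proof.} Let $X$ be a linear form on $\Omega_{L'/K}$ vanishing on both summands. It is an $L$-derivation of $L'$, and it factors through $\bar\Omega$. Write $\phi(\mu)=\sum w_i\,dz_i$. By (a), $\sum dw_i\wedge dz_i=0$ in $\bigwedge^2\bar\Omega$. Contracting with $X$ gives $\sum X(w_i)\,dz_i=0$ in $\bar\Omega$, and so $X(w_i)=0$ for all $i$. As $\mu$ varies the $w_i$ span $W$. Hence $X=0$.

\vspace{2mm}
Let $\nabla:L'\to L'\otimes\Omega$ be $d$ followed by the projection along $N$. It is a derivation which commutes with $\Delta$ and extends $d$ on $L$. By (b), the exterior derivative descends to $\bigwedge^\bullet\bar\Omega=L'\otimes\bigwedge^\bullet\Omega$, where it is the de Rham differential of $\nabla$. So $\nabla$ is flat, and by (a) the forms $\phi(\mu)$ are closed.

\vspace{2mm}\noindent
{\em Claim 2.} $\nabla W\subseteq W\otimes\Omega$.

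\noindent{\em Proof.} Let $L''$ be the fraction field of $\Sym_L(W\oplus W)$. Let $\iota_1,\iota_2,\iota_3:L'\to L''$ be the embeddings over $L$ which send $w\in W$ to $(w,0)$, $(0,w)$ and $(w,w)$. Each maps $N$ into the largest negligible submodule $N''$ of $\Omega_{L''/K}$. For $w\in W$ we have $dw-\nabla w\in N$ and $\iota_3w=\iota_1w+\iota_2w$. Therefore
$$\iota_3\nabla w-\iota_1\nabla w-\iota_2\nabla w\in N''\cap(L''\otimes\Omega)=0.$$
So the coefficients of $\nabla w$ are additive rational functions, over $L$, of a basis of $W$. In characteristic $0$ such functions are linear. This proves the claim.

\vspace{2mm}
Proposition \ref{bound} now shows that $H^1(W)$ is negligible. So the kernel $M'$ of the map $M\to H^1(W)$ induced by $\phi$ has negligible quotient $M/M'$. Choose generators $\mu_1,\ldots,\mu_n$ of $M'$, and $f=(f_1,\ldots,f_n)\in W^n$ with $\nabla f_i=\phi(\mu_i)$. Let $\sum_iP_{ji}\mu_i=0$ be finitely many defining relations of $M'$, and let $c$ be the tuple of the elements $c_j=\sum_iP_{ji}f_i$. Then $f$ lies in a $K\langle c\rangle$-definable coset $Y$ of $G'=\Sol(M'_\U)\leq\U^n$.

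We have $\nabla c_j=0$, that is, $dc_j\in N$. So $c$ is negligible over $K$, and it is independent from $a$ by purity. Moreover the projection along $N$ induces a homomorphism $\Omega(f/K\langle c\rangle)\to\U\otimes_{L'}\bar\Omega$ sending $df_i$ to $\phi(\mu_i)$. Its composition with the natural surjection $M'_\U\to\Omega(f/K\langle c\rangle)$ is injective. By Fact \ref{kahler}(iv), $f$ is generic in $Y$ over $K\langle c\rangle$.

Choose $f^0\in Y$ independent from $(a,f)$ over $K\langle c\rangle$, and put $K'=K\langle c,f^0\rangle$. Then $K'$ is independent from $a$ over $K$. The element $f-f^0$ is generic in $G'$ over $K'$ and negligible over $K'\langle a\rangle$. The surjection $\Sol(M_\U)\to G'$ has kernel of $\Delta$-type $<\tau$, so a generic point $g$ mapping to $f-f^0$ is as required.
\end{proof}

\begin{Remark} No irreducibility is assumed in Proposition \ref{integration}. If the embedding has negligible cokernel, then Fact \ref{kahler}(iii) and a comparison of multiplicities show that $a$ is also negligible over $K'\langle g\rangle$. So the whole system is then linearized, up to extensions of lower $\Delta$-type.
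\end{Remark}

\section{Main results}
In this section $K$ is algebraically closed. Proposition \ref{integration} does not yet deal with isogenies, because the submodule on which an isogeny is defined can vary with the solution. For example, let $v$ be generic in the solution group $G$ of the heat equation $\delta_1y=\delta_2^2y$. Then $\delta_2v/v$ is a generic solution of Burgers' equation, and its tangent group is the quotient of $G$ by the constant multiples of $v$. The next proof shows that such variation is itself a source of nonorthogonality.

\begin{Proposition}\label{linear} Suppose $\Omega(a/K)$ is pure. Let $M$ be a critical module which is not ordinary, and is defined over an extension of $K$ independent from $a$. If a nonzero submodule of $M$ embeds in $\Omega(a/K)$, then $tp(a/K)$ is nonorthogonal to the generic type of $G=\Sol(M)$.
\end{Proposition}
\begin{proof}
Passing to a nonforking extension, we may assume that $K$ is differentially closed and that $M$ is defined over $K$. Suppose the two types are orthogonal, and let $\hat L$ be a differential closure of $K\langle a\rangle$.

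Let $x\in G(\hat L)$. By Fact \ref{kahler}(iv), $x$ is either generic or negligible over $K$. In both cases it is independent from $a$. So $tp(x/K\langle a\rangle)$ is finitely satisfiable in the model $K$. This type is also isolated, and therefore $x\in G(K)$. Thus $G(\hat L)=G(K)$.

By hypothesis there are nonzero $\mu\in M$ and $\omega\in\Omega(a/K)$ such that $\mu\mapsto\omega$ defines a homomorphism on $D\mu$. View $\mu$ and $\omega$ as linear differential operators on $G$ and $T_a$. By Fact \ref{duality}, the condition on them is that $0\neq\omega(T_a)\subseteq\mu(G)$. This is first order in their coefficients, so we can take both over $\hat L$. The kernel $H\leq G$ of $\mu$ is then the Kolchin closure of $H(\hat L)\subseteq G(K)$, so it is defined over $K$. Hence its annihilator $D\mu\subseteq M$ is defined over $K$.

The map $D\mu\to\Omega(a/K)$ is injective by Remark \ref{basic}(ii). By Proposition \ref{integration}, $tp(a/K)$ is nonorthogonal to the generic type of $\Sol(D\mu)=G/H$, and hence to that of $G$. This is a contradiction.
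\end{proof}

\begin{Theorem}\label{torelli} Let $p,q\in S(K)$. Assume that the tangent group of $q$ is almost simple, has $\Delta$-type $\tau$, and is not isogenous to the additive group of a definable subfield of $\U$. Assume that the tangent group of $p$ has no nontrivial definable quotient of $\Delta$-type $<\tau$. Then the following are equivalent:\\
(i) $p$ and $q$ are nonorthogonal.\\
(ii) For some realizations $a$ of $p$ and $b$ of $q$, the groups $T_a$ and $T_b$ have a common nontrivial definable quotient.
\end{Theorem}
\begin{proof}
The assumptions say that $\Omega(b/K)$ is critical and not ordinary, and that $\Omega(a/K)$ is pure. Condition (ii) says that they have isomorphic nonzero submodules. So (i) implies (ii) by Lemma \ref{easy}.

Assume (ii). If $a$ and $b$ are dependent over $K$ there is nothing to prove, so suppose they are independent. Let $r$ be the generic type of $T_b$, which is regular by Lemma \ref{easy}. Proposition \ref{linear}, with $M=\Omega(b/K)$, shows that $p$ is nonorthogonal to $r$. By Lemma \ref{isotrivial}, with $K'=K\langle a\rangle$, the type $q$ is isotrivial. So Proposition \ref{linear} also applies to $M$ and a realization of $q$ independent from $b$, and $q$ is nonorthogonal to $r$. Two types which are nonorthogonal to the same regular type are nonorthogonal to each other.
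\end{proof}

\begin{Definition}\label{tower} Let $tp(a/K)$ have $\Delta$-type $\tau$. We say that it is {\em solvable by groups} if there are algebraically closed differential fields $K\subseteq K_0\subseteq\cdots\subseteq K_n$ such that $K_0$ is independent from $a$ over $K$, the tuple $a$ lies in $K_n$, and $K_{i+1}=K_i\langle b_i\rangle^{alg}$, where for each $i$ either\\
(a) $b_i$ has $\Delta$-type $<\tau$ over $K_i$, or\\
(b) $b_i$ is generic over $K_i$ in a $K_i$-definable $PHS$ for a connected $K_i$-definable group.\\
If all the groups in (b) can be taken to be subgroups of $(\U,+)$, we say that the type is {\em solvable by linear equations}.
\end{Definition}

The steps in (b) include adjoining an arbitrary function, or the general solution of any linear system whose coefficients have already been constructed. They also include all generalized Picard-Vessiot and generalized strongly normal extensions in the sense of Section 3 of \cite{CP}. Recall that a stationary type is {\em trivial} if any three pairwise independent realizations of any nonforking extension are independent.

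\begin{Theorem}\label{solvable} Let $p\in S(K)$ have an almost simple tangent group which is not isogenous to the additive group of a definable subfield of $\U$. Then $p$ is regular, and the following are equivalent:\\
(i) $p$ is isotrivial: its tangent groups at independent realizations are isogenous.\\
(ii) $p$ is nonorthogonal to the generic type of an almost simple subgroup of $(\U,+)$.\\
(iii) $p$ is solvable by linear equations.\\
(iv) $p$ is solvable by groups.\\
(v) $p$ is not trivial.
\end{Theorem}
\begin{proof}
Let $\tau$ be the $\Delta$-type of $p$. Regularity is Lemma \ref{easy}(iii).

(i) implies (ii). Let $a,a'$ be independent realizations. Apply Proposition \ref{linear} to a nonzero cyclic submodule of $\Omega(a'/K)$ defined over $K\langle a'\rangle$.

(ii) implies (iii) and (v). The subgroup $G$ has $\Delta$-type $\tau$, by Lemma \ref{easy}(i). Over some algebraically closed $K_0$ there are dependent realizations $a$ of $p|K_0$ and $g$ of the generic type of $G$. Each is negligible over $K_0$ together with the other. Taking $b_0=g$ and $b_1=a$ gives (iii). For (v), let $g_1,g_2$ be independent generics and $g_3=g_1+g_2$. Choose $a_i$ with $tp(a_ig_i/K_0)=tp(ag/K_0)$. Negligibility is transitive, so the $a_i$ are pairwise independent over $K_0$, while $a_3$ is negligible over $K_0\langle a_1,a_2\rangle$.

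(iii) implies (iv) by definition.

(iv) implies (i). Let $i$ be greatest such that $a$ is independent from $K_i$ over $K$. Then $a$ forks with $b_i$ over $K_i$, so $\Omega(a/K)$ and $\Omega(b_i/K_i)$ have isomorphic nonzero submodules. By purity, $b_i$ is as in (b). Let $b'$ realize $tp(b_i/K_i)$ independently from $(a,b_i)$ over $K_i$, and let $h$ be the group element taking $b_i$ to $b'$. Each of $b_i,b'$ is independent from $h$ over $K_i$, and they are interdefinable over $K_i\langle h\rangle$. Hence $\Omega(b_i/K_i)\cong\Omega(b'/K_i)$. The latter module is defined over $K_i\langle b'\rangle$, which is independent from $a$ over $K$. Now apply Lemma \ref{isotrivial}.

(v) implies (i). Let $a_1,a_2,a_3$ realize $p|K'$ and be pairwise independent but dependent. Then $a_1,a_2$ are dependent realizations of $p|K'\langle a_3\rangle$. By Fact \ref{kahler}, $\Omega(a_1/K)$ and $\Omega(a_2/K)$ are isogenous, and $a_1,a_2$ are independent over $K$.
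\end{proof}

\begin{Corollary} Let $m>1$. Theorems \ref{torelli} and \ref{solvable} apply to the generic types of all equations as in Remark \ref{examples}(a) or (b). In case (a), if the hypersurface $\sigma(\ell)=0$ is not defined over $K$, then the generic type is trivial and is not solvable by groups.
\end{Corollary}
\begin{proof}
The first statement is Remark \ref{examples}. Isogenous critical modules have characteristic varieties with the same components of dimension $\tau$. So in the isotrivial case the hypersurface is defined over two independent extensions of $K$, and hence over $K$.
\end{proof}

For $m\geq3$ the second statement covers, for instance, the minimal hypersurface equation and the Monge-Amp\`ere equation $\det(\delta_i\delta_jy)=1$.

\section{The analytic case}
Let now $m>1$, and let $K$ be the field of germs of meromorphic functions of $t=(t_1,\ldots,t_m)$ at $0\in\mathbb C^m$, with $\delta_j=\partial/\partial t_j$. Let $P$ be an irreducible differential polynomial over $K$ in one unknown, of positive order and with holomorphic coefficients. Fix an orderly ranking, and a point above $t=0$ of the infinite prolongation of $P=0$ at which the separant does not vanish. Coordinates on the prolongation near this point are $t$ and those derivatives $z_i$ of the unknown which are not derivatives of the leader.

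Let $\mathcal F$ be the field of germs at this point of meromorphic functions of finitely many of these coordinates. With the total derivatives it is a differential field, which we embed in $\U$ over $K$. The unknown itself is an element $u\in\mathcal F$, and it is a generic point of the general solution of $P=0$. An {\em analytic differential substitution} from $P=0$ to another system over $K$ is a solution $v$ of that system in $\mathcal F$, not all of whose coordinates are in $K$. In other words, it is a formula $v=\Phi(t,u,\delta u,\ldots)$, with $\Phi$ an arbitrary meromorphic germ, which takes solutions to solutions.

\begin{Theorem}\label{chow} Let $v$ be an analytic differential substitution from $P=0$.\\
(i) Suppose that the tangent group of $v$ over $K$ is almost simple and not isogenous to the additive group of a definable subfield of $\U$. Then $tp(u/K^{alg})$ and $tp(v/K^{alg})$ are nonorthogonal.\\
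(ii) Suppose that $v$ lies in a $K$-definable almost simple subgroup $G$ of $(\U^n,+)$ which is not isogenous to such an additive group. Then $tp(u/K^{alg})$ is nonorthogonal to the generic type of $G$.
\end{Theorem}
\begin{proof}
Define a $K$-derivation $d_V:\mathcal F\to\Omega(u/K)$ by
$$d_Vf=\sum_i\frac{\partial f}{\partial z_i}\,dz_i.$$
Its kernel is $K$. It agrees with $d$ on $K\langle u\rangle$, since this field is algebraic over the field generated by $K$ and the $z_i$. By the chain rule it commutes with the total derivatives. So it induces a nonzero homomorphism $\Omega(v/K)\to\Omega(u/K)$.

Let $\tau$ be the $\Delta$-type of the almost simple group in question. Then $1\leq\tau\leq m-1$, because an almost simple vector group of $\Delta$-type $0$ or $m$ is isogenous to the field of absolute constants or to $\U$. By Remark \ref{examples}, $\Omega(u/K)$ is pure for this $\tau$. In case (i) the homomorphism is therefore injective, and Theorem \ref{torelli} applies. In case (ii) it shows that $v$ is not negligible. So $v$ is generic in $G$ by Fact \ref{kahler}(iv), its tangent group is $G$, and we are in case (i).
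\end{proof}

\end{document}
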